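\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{\bf Finiteness and Growth of the Point Spectrum at an Interface of Two Periodic Schr\"odinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the eigenvalues of $-\partial_x^2+V(x)$ when $V$ equals one periodic potential for $x<0$ and another one for $x>0$. No symmetry is assumed, and the periods are arbitrary. For every ratio of the periods and every difference of the mean values we find the optimal order of growth of the number of eigenvalues below $\Lambda$. In particular, we obtain a necessary and sufficient arithmetic condition for this number to stay bounded for all potentials. When the condition fails, a generic pair of continuous potentials has infinitely many eigenvalues. This answers a question of Dohnal, Plum and Reichel. The optimal order is $(\log\Lambda)^{2/3}$ for almost every period ratio, and its exponent is computed for every ratio. For two fixed profiles, the ratios with infinitely many eigenvalues form a set of Hausdorff dimension at most $4/5$, which is sharp. The proofs rest on a high-energy existence criterion in which the Dirichlet/Neumann type of a gap is replaced by a phase.
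\end{abstract}

\section{Introduction}\label{S:intro}

A periodic Schr\"odinger operator on the line has no eigenvalues, but joining two different periodic media can create eigenvalues in their common spectral gaps. The number of eigenvalues in a single gap has been studied extensively. Korotyaev \cite{K00,K05} showed that it is at most two. For even potentials, every open finite gap has a Dirichlet eigenvalue at one edge and a Neumann eigenvalue at the other, so it is of type DN or ND according to their order. The main theorem of Dohnal, Plum and Reichel \cite[Theorem 3.4]{DPR}, also found in \cite[Theorem 2.2]{K05}, states that two overlapping gaps carry exactly one eigenvalue if their types differ, and none otherwise. This criterion has since been extended to photonic and phononic media and expressed through Zak phases and Maslov indices, see Lin \& Zhang \cite{LZ}, Thiang \& Zhang \cite{TZ} and Felbacq \cite{F}.

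These results do not say how many gaps overlap, and much less is known about the total number of eigenvalues. It is finite if the two even potentials differ by a constant \cite[Section 3.1.1]{DPR}. It can be infinite for two even potentials with the same period and the same spectrum \cite[Theorem 2.3]{K05}. For general interfaces, finiteness is posed as an open problem in \cite[Section 3.1.1]{DPR}. The closest work on different length scales that we know is by Bronski \& Rapti \cite{BR}. They insert a defect of finite width into a single periodic medium and show that high gaps contain exactly one eigenvalue unless a Diophantine approximation problem is solvable. A condition of the same kind appears in Corollary \ref{C:finite} below.

We study the operator
\begin{equation}\label{E:L}
L=-\partial_x^2+V(x),\qquad V(x)=\chi_{\{x<0\}}V_-(x)+\chi_{\{x\ge0\}}V_+(x),
\end{equation}
on $H^2(\R)$, where $V_\pm$ are real, locally square integrable and $d_\pm$-periodic. After rescaling $x$ we may assume $d_-=\pi$. The two parameters that matter are
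\[
\theta=\frac{d_-}{d_+},\qquad \alpha=\langle V_+\rangle-\langle V_-\rangle ,
\]
where $\langle\cdot\rangle$ is the mean over a period. For $\Lambda\ge1$ let $N(\Lambda)$ be the number of eigenvalues of $L$ below $\Lambda$. Define
\begin{equation}\label{E:delta}
\delta(n,m)=n^2-\theta^2m^2-\alpha,\qquad
P(\Lambda,\eta)=\#\{(n,m)\in\N^2:\ n^2\le\Lambda,\ |\delta(n,m)|\le\eta\},
\end{equation}
\begin{equation}\label{E:M}
M(\Lambda)=\inf_{0<\eta\le1}\bigl(P(\Lambda,\eta)+\eta^{-2}\bigr).
\end{equation}
The function $M$ depends only on $\theta$ and $\alpha$.

Our main result, Theorem \ref{T:main}, identifies $M$ as the optimal bound for $N$. We always have $N\le 2M+O(1)$. Conversely, a bound $N=O(\omega)$ can hold for all even continuous potentials only if $M=O(\omega)$. In particular, $L$ has finitely many eigenvalues for all potentials with given $\theta,\alpha$ if and only if
\[
\liminf_{n+m\to\infty}|n^2-\theta^2m^2-\alpha|>0 .
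\]
The size of $M$ is determined in Theorems \ref{T:exponents} and \ref{T:ae} and summarized in the table. Here ``exponent'' means $\limsup \log M(\Lambda)/\log\Lambda$. The number $\mu$ is the irrationality exponent of $\theta$, and $\mu_+,\mu_-$ are its versions for approximation from above and below.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|}
\hline
period ratio $\theta$ & $\alpha=0$ & $\pm\alpha>0$\\
\hline
rational & $\asymp\Lambda^{1/2}$ & bounded\\
\hline
badly approximable & bounded & $O(\log\Lambda)$\\
\hline
almost every & $\asymp(\log\Lambda)^{2/3}$ & $\asymp(\log\Lambda)^{2/3}$\\
\hline
any irrational & $o(\Lambda^{1/2})$, exponent $\frac{\mu-2}{2\mu+1}$ & $o(\Lambda^{1/3})$, exponent $\frac{\mu_\pm-2}{3\mu_\pm}$\\
\hline
\end{tabular}
\end{center}

Section \ref{S:free} describes the high gaps of a single periodic operator and attaches a phase to each of them. Section \ref{S:one} uses this phase to extend the DN/ND criterion to potentials without symmetry at high energy. The main theorem is proved in Section \ref{S:total}, and $M$ is evaluated in Section \ref{S:arith}. In Section \ref{S:fixed} the two profiles are kept fixed while $\theta$ varies.

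\section{High Gaps of the Interface-Free Problem}\label{S:free}

Let $L_0=-\partial_x^2+V_0$ with $V_0$ real, locally square integrable and $d$-periodic. We refer to Eastham \cite{E} for Floquet theory. The spectrum of $L_0$ is $\bigcup_{n\in\N}[s_{2n-1},s_{2n}]$, where the $s_j$ are the eigenvalues of the $2d$-periodic problem. The gaps are $G_0=(-\infty,s_1)$ and $G_n=(s_{2n},s_{2n+1})$, $n\ge1$. For $\lambda$ in a gap, $\psi_\pm(\cdot;\lambda)$ denote real Bloch solutions of $L_0\psi=\lambda\psi$ decaying at $\pm\infty$. Put
\[
k_n=\frac{\pi n}{d},\qquad c_n=k_n^2+\langle V_0\rangle,\qquad z_n=\frac1d\int_0^dV_0(x)e^{-2ik_nx}\,dx .
\]

For $k>0$ and a nontrivial real solution $\psi$, set
\[
w_k[\psi]=\frac{k\psi(0)-i\psi'(0)}{k\psi(0)+i\psi'(0)}=\exp\Bigl(-2i\arctan\frac{\psi'(0)}{k\psi(0)}\Bigr).
\]
This point of the unit circle determines the Cauchy data of $\psi$ up to a real factor, and
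\begin{equation}\label{E:dk}
|\partial_k\arg w_k[\psi]|\le 1/k .
\end{equation}
Let $G_n$, $n\ge1$, be nonempty, and let $u$ be the periodic or antiperiodic solution at $s_{2n}$. We define the \emph{phase} $\phi_n\in\R/2\pi\Z$ of the gap and an increasing bijection $\beta_n:\overline{G_n}\to[0,\pi]$ by
\[
e^{i\phi_n}=w_{k_n}[u],\qquad \lambda=\frac{s_{2n}+s_{2n+1}}2-\frac{|G_n|}2\cos\beta_n(\lambda).
\]
For even $V_0$, an ND-gap has phase $0$ and a DN-gap has phase $\pi$.

Part (a) of the next lemma is classical, and angular coordinates in a gap are used in \cite{K00,K05}. The point of (c) is that the error is small however short the gap is.

\begin{lemma}\label{L:gap}
Let $\rho\ge1$, and assume
\begin{equation}\label{E:rho}
\rho^{-1}\le d\le\rho,\qquad \langle|V_0|\rangle\le\rho .
\end{equation}
The following holds for $n\ge n_0(\rho)$, with implied constants depending only on $\rho$.
\begin{itemize}
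\item[(a)] $s_{2n}=c_n-|z_n|+O(1/n)$ and $s_{2n+1}=c_n+|z_n|+O(1/n)$.
\item[(b)] If $G_n\ne\emptyset$, then $\frac12|G_n|e^{i\phi_n}=-z_n+O(1/n)$.
\item[(c)] If $G_n\neq\emptyset$, then for $\lambda\in G_n$
\[
w_{k_n}[\psi_\pm(\cdot;\lambda)]=\exp\bigl(i(\phi_n\mp\beta_n(\lambda)+e_\pm(\lambda))\bigr),
\]
where $e_\pm$ are real, continuous on $\overline{G_n}$, and $O(1/n)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $k=k_n$ and let $\lambda\in I=[k^2-2\rho-1,k^2+2\rho+1]$.

\smallskip\noindent
{\em Step 1: the monodromy.} For a real solution $\psi$, the amplitude $A=(\psi-i\psi'/k)e^{-ikx}$ satisfies
\[
A'=\frac{i}{2k}(\lambda-k^2-V_0)\bigl(A+\bar Ae^{-2ikx}\bigr),\qquad w_k[\psi]=A(0)/\overline{A(0)} .
\]
The real-linear map $T:A(0)\mapsto A(d)$ is similar to $(-1)^n$ times the monodromy matrix. We can write it as
\[
TA=rA+\frac{id}{2k}\,(tA-z\bar A)
\]
with $r(\lambda),t(\lambda)$ real and $z(\lambda)$ complex. The first-order term of the Picard series for $T$ is $\frac{id}{2k}((\lambda-c_n)A-z_n\bar A)$. The $j$-th term and its $\lambda$-derivative have norm at most $C^j/(j!\,k^j)$. With a dot for $\partial_\lambda$, it follows that $r=1+O(k^{-2})$ and
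\begin{equation}\label{E:tz}
t=\lambda-c_n+O(1/k),\quad z=z_n+O(1/k),\quad \dot t=1+O(1/k),\quad \dot z=O(1/k).
\end{equation}
Since $\operatorname{tr}T=2r$ and $\det T=1$, we have $r^2=1+(d/2k)^2(|z|^2-t^2)$. Hence $\lambda\in I$ lies in a gap exactly if $|t|<|z|$, and is one of the $s_j$ exactly if $|t|=|z|$.

\smallskip\noindent
{\em Step 2: the edges.} At the endpoints of $I$ we have $|\lambda-c_n|\ge|z_n|+1$. So for large $n$, $t<-|z|$ at the left endpoint and $t>|z|$ at the right one. By \eqref{E:tz}, all difference quotients of $t\pm|z|$ are $1+O(1/k)$. Thus $t+|z|$ and $t-|z|$ have unique zeros $a\le b$ in $I$, and
\begin{equation}\label{E:ab}
|z|+t=(\lambda-a)(1+O(1/k)),\qquad |z|-t=(b-\lambda)(1+O(1/k)).
\end{equation}
Replace $V_0$ by $\sigma V_0$, $0\le\sigma\le1$. The eigenvalues $s_{2n},s_{2n+1}$ are continuous in $\sigma$, equal $k^2$ at $\sigma=0$, and cannot reach an endpoint of $I$. Hence both belong to $\{a,b\}$ at $\sigma=1$. If they coincide, then $T$ is the identity there, so $t=z=0$ and $a=b$. In all cases $s_{2n}=a$ and $s_{2n+1}=b$, and (a) follows from \eqref{E:tz}.

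\smallskip\noindent
{\em Step 3: the Bloch solutions.} Let $a<b$ and $\lambda\in[a,b]$. Adding the relations \eqref{E:ab} gives $2|z|=(b-a)(1+O(1/k))$. Since $\dot z=O(1/k)$, this implies
\begin{equation}\label{E:zratio}
z(\lambda)/z(a)=1+O(1/k).
\end{equation}
Write $t=-|z|\cos\tilde\beta$ with $\tilde\beta\in[0,\pi]$. By \eqref{E:ab},
\[
\tan^2\frac{\tilde\beta}2=\frac{|z|+t}{|z|-t}=(1+O(1/k))\tan^2\frac{\beta_n}2
\]
inside the gap, so $\tilde\beta=\beta_n+O(1/k)$ uniformly.

A vector $A\neq0$ is an eigenvector of $T$ with eigenvalue $r+\frac{d}{2k}y$, $y\in\R$, if and only if $z\bar A/A=t+iy$. Thus $y=\mp|z|\sin\tilde\beta$. Both eigenvalues are positive, so the upper sign belongs to $\psi_+$ and the lower one to $\psi_-$. We obtain
\[
w_k[\psi_\pm]=-\frac{z}{|z|}\,e^{\mp i\tilde\beta}.
\]
The same computation at $\lambda=a$ gives $e^{i\phi_n}=-z(a)/|z(a)|$. Now (b) follows from \eqref{E:tz}, and (c) from \eqref{E:zratio}.
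\end{proof}

\section{Interface Problems}\label{S:interface}

Superscripts $\pm$ refer to the operators $L_\pm=-\partial_x^2+V_\pm$. Thus $k_n^-=n$, $k_m^+=\theta m$ and
\[
c_n^--c_m^+=\delta(n,m).
\]
We use the following facts from \cite[Theorem 2.1(i)]{K05}. The spectrum of $L$ consists of $\sigma(L_-)\cup\sigma(L_+)$ and of isolated eigenvalues. Every eigenvalue lies in some intersection $G_n^-\cap G_m^+$ with $n,m\ge0$, and each intersection contains at most two.

Let $V_\pm$ satisfy \eqref{E:rho}. A fixed gap of one operator meets only finitely many gaps of the other. For large $n,m$, Lemma \ref{L:gap}(a) shows that
\begin{equation}\label{E:overlap}
G_n^-\cap G_m^+\ne\emptyset\quad\Longrightarrow\quad|\delta(n,m)|\le\eps_n^-+\eps_m^+,\qquad \eps_j^\pm:=|z_j^\pm|+\frac{C(\rho)}{j} .
\end{equation}
The sequences $\eps^\pm$ are in $\ell^2$ by Bessel's inequality.

\subsection{Point Spectrum in One Common Gap}\label{S:one}

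\begin{theorem}\label{T:local}
Let $V_\pm$ satisfy \eqref{E:rho}. There are $n_1$ and $C_0$, depending only on $\rho$, with the following property. Let $n\ge n_1$ and $(a,b)=G_n^-\cap G_m^+\ne\emptyset$. Put $B=\beta_n^-+\beta_m^+$, and let $\phi\in[0,2\pi)$ be congruent to $\phi_m^+-\phi_n^-$. Assume that $B(a)-\phi$ and $B(b)-\phi$ have distance greater than $C_0/n$ from $2\pi\Z$. Then $(a,b)$ contains exactly one eigenvalue of $L$ if
\begin{equation}\label{E:crit}
B(a)<\phi<B(b),
\end{equation}
and none otherwise.
\end{theorem}

\begin{proof}
For large $n$ the overlap forces $m$ to be large, and $\theta m/n=1+O(n^{-2})$ by \eqref{E:overlap}. Let $\psi_\pm$ be the Bloch solution of $L_\pm$ decaying at $\pm\infty$. By Lemma \ref{L:gap}(c) and \eqref{E:dk},
\[
\frac{w_n[\psi_-]}{w_n[\psi_+]}=e^{i\Phi(\lambda)},\qquad |\Phi-(B-\phi)|\le \frac{C_0}{n},
\]
with $\Phi$ continuous on $[a,b]$. A point $\lambda\in(a,b)$ is an eigenvalue exactly if the Cauchy data of $\psi_-$ and $\psi_+$ are proportional, that is, if $\Phi(\lambda)\in2\pi\Z$.

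The function $\Phi$ is strictly increasing. This is the usual monotonicity of Weyl functions, cf.\ \cite[Lemma 3.1]{DPR}. Indeed, normalize $\psi_+$ continuously in $\lambda$, and let $\psi,\tilde\psi$ correspond to nearby values $\lambda<\tilde\lambda$. Then
\[
\psi(0)\tilde\psi'(0)-\psi'(0)\tilde\psi(0)=(\tilde\lambda-\lambda)\int_0^\infty\psi\tilde\psi\,dx>0,
\]
so $\arg w_n[\psi_+]$ decreases strictly. In the same way $\arg w_n[\psi_-]$ increases strictly.

The number of eigenvalues therefore equals the number of multiples of $2\pi$ in $(\Phi(a),\Phi(b))$. By assumption, this is also their number in $(B(a)-\phi,B(b)-\phi)$. The latter interval lies in $(-2\pi,2\pi)$, so it can only contain the multiple $0$.
\end{proof}

\noindent
{\em Remark.} At each of $a$ and $b$, one of the two gaps has an edge. Hence $B(a)<\pi<B(b)$. For even potentials $\phi\in\{0,\pi\}$, and \eqref{E:crit} says precisely that the types differ. In that case \cite[Theorem 3.4]{DPR} needs neither large $n$ nor the margin $C_0/n$. Condition \eqref{E:crit} is the bound state condition for a Dirac operator with piecewise constant complex mass. Such Dirac models of interface states are well known, see \cite{JR,FLW}.

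\begin{corollary}\label{C:fourier}
Let $V_\pm$ satisfy \eqref{E:rho}. There is $C_1=C_1(\rho)$ such that $G_n^-\cap G_m^+$ contains an eigenvalue of $L$ whenever $z_n^-$ and $z_m^+$ are real, have opposite signs, and satisfy
\[
\min\{|z_n^-|,|z_m^+|\}\ge4|\delta(n,m)|+C_1/n .
\]
\end{corollary}

\begin{proof}
Take $C_1$ large. Since $|z_j^\pm|\le\rho$, the hypothesis makes $n$ large and $m\asymp n$. By Lemma \ref{L:gap}(a), both gaps are open, and $c_n^-$ lies in the middle half of each. So $\beta_n^-$ and $\beta_m^+$ take values in $[\pi/3,2\pi/3]$ at $c_n^-$. It follows that $B(a)\le2\pi/3$ and $B(b)\ge4\pi/3$. Lemma \ref{L:gap}(b) gives $|\phi-\pi|\le\pi/6$, and Theorem \ref{T:local} applies.
\end{proof}

\subsection{The Total Number of Eigenvalues}\label{S:total}

Fix $\theta>0$ and $\alpha\in\R$. The distance between consecutive squares tends to infinity, which gives the following separation property.
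\begin{itemize}
\item[(S)] For fixed $R$, the pairs with $|\delta(n,m)|\le R$ satisfy $m\asymp n$. After finitely many of them are removed, no two have the same $n$ or the same $m$.
\end{itemize}

To open many gaps with a uniformly small perturbation, we truncate random cosine sums. This is a classical device. A much stronger result on the moduli of the coefficients is due to de Leeuw, Kahane \& Katznelson \cite{LKK}, but we also need to control signs. For even $2\pi$-periodic $f$ write $\hat f(n)=\frac1{2\pi}\int_0^{2\pi}f(y)\cos(ny)\,dy$.

\begin{lemma}\label{L:cos}
Let $n_1,\dots,n_J$ be distinct positive integers, and likewise $m_1,\dots,m_J$. There are real, even, continuous, $2\pi$-periodic functions $f,g$ with mean zero and $|f|,|g|\le112$ such that, for at least $J/2$ indices $i$, the numbers $\hat f(n_i)$ and $\hat g(m_i)$ have the same sign and modulus at least $J^{-1/2}$.
\end{lemma}

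\begin{proof}
With independent uniform random signs $r_i$, put
\[
F(y)=4J^{-1/2}\sum_ir_i\cos(n_iy),\qquad G(y)=4J^{-1/2}\sum_ir_i\cos(m_iy).
\]
Then $\hat F(n_i)=\hat G(m_i)=2r_iJ^{-1/2}$. For each $y$, the expectations of $F(y)^4$ and $G(y)^4$ are at most $3\cdot16^2=768$.

Let $f=\max\{-56,\min\{F,56\}\}$, and define $g$ from $G$ in the same way. Then $(F-f)^2\le F^4/56^2$, and similarly for $G$. So for some choice of signs
\[
\langle(F-f)^2\rangle+\langle(G-g)^2\rangle\le1536/56^2<1/2 .
\]
By Bessel's inequality, at most $J/2$ indices satisfy $|\hat F(n_i)-\hat f(n_i)|>J^{-1/2}$ or $|\hat G(m_i)-\hat g(m_i)|>J^{-1/2}$. The other indices have the required property. Finally, subtract the means of $f$ and $g$.
\end{proof}

Let $\mathcal X$ be the set of pairs $(V_-,V_+)$ of real continuous functions with periods $\pi$ and $\pi/\theta$ and with $\langle V_+\rangle-\langle V_-\rangle=\alpha$. Let $\mathcal X_e$ be the subset of even pairs. Both are complete in the uniform metric. A property is called \emph{generic} if it holds on a dense $G_\delta$ set.

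\begin{theorem}\label{T:main}
Let $\theta>0$ and $\alpha\in\R$, and let $M$ be given by \eqref{E:M}.
\begin{itemize}
\item[(a)] For all real, locally square integrable periodic $V_\pm$ with these parameters there is a constant $C$ such that
\[
N(\Lambda)\le2M(\Lambda)+C\qquad\text{for all }\Lambda\ge1 .
\]
\item[(b)] Let $\omega:[1,\infty)\to[1,\infty)$ be any function such that $M/\omega$ is unbounded. Then $N/\omega$ is unbounded for a generic pair in $\mathcal X$, and also for a generic pair in $\mathcal X_e$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $S$ be the set of pairs with $n,m\ge n_*$ and $G_n^-\cap G_m^+\neq\emptyset$. All but finitely many eigenvalues belong to pairs in $S$. By \eqref{E:overlap} and (S), we can choose $n_*$ so large that no two pairs in $S$ share an entry and
\[
\sum_{(n,m)\in S}\delta(n,m)^2\le2\sum_{j\ge n_*}\bigl((\eps_j^-)^2+(\eps_j^+)^2\bigr)\le1 .
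\]
For every $\eta\in(0,1]$, at most $\eta^{-2}$ pairs in $S$ have $|\delta|>\eta$. Hence at most $M(\Lambda)$ pairs in $S$ have $n^2\le\Lambda$. An eigenvalue below $\Lambda$ in $G_n^-$ requires $n^2\le\Lambda+O(1)$, which allows only boundedly many further pairs. Each pair contributes at most two eigenvalues.

(b) The same argument works in both spaces. Let $U_j$ be the set of pairs for which $N(\Lambda)>j\omega(\Lambda)$ for some $\Lambda$. It is open. Indeed, a perturbation of uniform norm $\eps$ moves the gap edges by at most $\eps$ and leaves a point of the spectrum within $\eps$ of each eigenvalue. By Baire's theorem it suffices to show that $U_j$ is dense.

Pairs $(W_-,W_+)$ of trigonometric polynomials are dense, because Fej\'er means preserve mean values and evenness. Fix such a pair and $\eps\in(0,1]$. Fix $\rho$ so that \eqref{E:rho} holds for all pairs within distance $112$ of $(W_-,W_+)$. Put $K=M(\Lambda)/2$. By hypothesis we can choose $\Lambda$ so that $K/\omega(\Lambda)$, and hence also $K$, is as large as we please.

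Taking $\eta=K^{-1/2}$ in \eqref{E:M}, we find at least $K$ pairs $(n,m)$ with $n^2\le\Lambda$ and $|\delta|\le K^{-1/2}$. Discard the finitely many exceptions in (S) for $R=1$. Then discard the pairs with $n\le K/4$ or $n>\sqrt\Lambda-1$. At least $K/2$ pairs remain, and we keep
\[
J=\lfloor\eps^2K/25\rfloor
\]
of them, denoted $(n_i,m_i)$. With $f,g$ from Lemma \ref{L:cos}, set
\[
V_-(x)=W_-(x)+\eps f(2x),\qquad V_+(x)=W_+(x)-\eps g(2\theta x).
\]
For large $K$, the indices $n_i,m_i$ exceed the degrees of $W_\pm$. Hence $z^-_{n_i}=\eps\hat f(n_i)$ and $z^+_{m_i}=-\eps\hat g(m_i)$. For at least $J/2$ indices these two real numbers have opposite signs and modulus at least
\[
\eps J^{-1/2}\ge5K^{-1/2}\ge4|\delta(n_i,m_i)|+C_1/n_i ,
\]
where we used $n_i>K/4$.

Corollary \ref{C:fourier} gives an eigenvalue in $G^-_{n_i}$ for each such index. These eigenvalues are distinct. They are at most $(\sqrt\Lambda-1)^2+O(1)$, which is less than $\Lambda$ because $\sqrt\Lambda>K/4$ is large. Thus $N(\Lambda)\ge J/2>j\omega(\Lambda)$. So $U_j$ contains a pair within $112\eps$ of $(W_-,W_+)$.
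\end{proof}

We note that the monotonicity of $P$ in $\eta$ gives
\begin{equation}\label{E:Mlow}
M(\Lambda)\ge\min\{P(\Lambda,\eta),\eta^{-2}\}\qquad\text{for every }\eta\in(0,1].
\end{equation}

\begin{corollary}\label{C:finite}
For given $\theta$ and $\alpha$ the following statements are equivalent:
\begin{itemize}
\item[(i)] $L$ has finitely many eigenvalues for all real, locally square integrable periodic $V_\pm$.
\item[(ii)] $L$ has finitely many eigenvalues for all even continuous periodic $V_\pm$.
\item[(iii)] $\liminf_{n+m\to\infty}|n^2-\theta^2m^2-\alpha|>0$.
\end{itemize}
If they fail, then $L$ has infinitely many eigenvalues for a generic pair in $\mathcal X$ and in $\mathcal X_e$.
\end{corollary}

\begin{proof}
If (iii) holds, then $P(\cdot,\eta)$ is bounded for some $\eta$, and so is $M$. If (iii) fails, then $P(\Lambda,\eta)\to\infty$ for every $\eta$, and $M\to\infty$ by \eqref{E:Mlow}. Apply Theorem \ref{T:main} with $\omega=1$.
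\end{proof}

\subsection{Dependence on the Period Ratio}\label{S:arith}

For irrational $\theta$, let $\mu_\pm\in[2,\infty]$ be the supremum of all $\nu$ such that
\[
0<\pm(p/q-\theta)<q^{-\nu}
\]
for infinitely many reduced fractions $p/q$. Put $\mu=\max\{\mu_+,\mu_-\}$. Recall that $\theta$ is badly approximable if $\inf q^2|p/q-\theta|>0$. In this subsection implied constants may depend on $\theta$, $\alpha$ and $\nu$, and $\Lambda\ge2$.

\begin{theorem}\label{T:exponents}
\begin{itemize}
\item[(a)] Let $\theta$ be rational. Then $M\asymp\Lambda^{1/2}$ if $\alpha=0$, and $M$ is bounded if $\alpha\ne0$.
\item[(b)] Let $\theta$ be irrational and $\alpha=0$. Then $M$ is bounded if and only if $\theta$ is badly approximable. Moreover,
\[
M=o(\Lambda^{1/2}),\qquad\limsup_{\Lambda\to\infty}\frac{\log M(\Lambda)}{\log\Lambda}=\frac{\mu-2}{2\mu+1}.
\]
\item[(c)] Let $\theta$ be irrational and $\pm\alpha>0$. Then $M=O(\log\Lambda)$ if $\theta$ is badly approximable. In general,
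\[
M=o(\Lambda^{1/3}),\qquad\limsup_{\Lambda\to\infty}\frac{\log M(\Lambda)}{\log\Lambda}=\frac{\mu_\pm-2}{3\mu_\pm}.
\]
\end{itemize}
For $\mu=\infty$ and $\mu_\pm=\infty$ the fractions are read as $1/2$ and $1/3$.
\end{theorem}

\begin{proof}
Write $X=\sqrt\Lambda$.

(a) For $\theta=p/q$, the integer $(qn-pm)(qn+pm)$ is zero or has modulus at least $n+m$. So, with finitely many exceptions, $|\delta|\le1$ forces $n/m=\theta$ and $\delta=-\alpha$. Both claims follow.

Now let $\theta$ be irrational. Write $(n,m)=l(p,q)$ with $p,q$ coprime, and put
\[
e=p^2-\theta^2q^2\neq0,\qquad h=|e|^{-1/2},\qquad\text{so that}\quad\delta=l^2e-\alpha .
\]
If $|\delta|\le1$, then $|e|\le|\alpha|+1$. We call fractions with this property \emph{good}. They satisfy
\[
p\asymp q,\qquad |p/q-\theta|\asymp h^{-2}q^{-2}\lesssim q^{-2}.
\]
Distinct fractions with denominators in $[Q,2Q)$ are at least $(2Q)^{-2}$ apart. Hence only $O(1)$ good fractions have $q\in[Q,2Q)$. It follows that $O(\log\Lambda)$ fractions contribute to $P(\Lambda,1)$, and that $\sum_{\rm good}1/q<\infty$. Dominated convergence then gives
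\begin{equation}\label{E:oX}
\sum_{\rm good}\min\{h,X/q\}=o(X).
\end{equation}
We also use, for $\nu>2$, the weighted geometric mean inequality
\begin{equation}\label{E:mean}
\min\{\eta^{1/2}q^{\nu/2-1},X/q\}\le\eta^{1/\nu}X^{1-2/\nu}.
\end{equation}

The number $\theta$ is badly approximable exactly if $h$ is bounded. For $\alpha=0$ this is condition (iii) of Corollary \ref{C:finite}. For any $\alpha$ it implies that each good fraction contributes $O(1)$ to $P(\Lambda,1)$. This proves the first assertions of (b) and (c).

(b) A fraction contributes at most $\min\{\eta^{1/2}h,X/p\}$ to $P(\Lambda,\eta)$. Taking $\eta=1$ and using \eqref{E:oX}, we get $M=o(X)$. If $\mu<\nu<\infty$, then $h\lesssim q^{\nu/2-1}$, and \eqref{E:mean} gives
\[
P(\Lambda,\eta)\lesssim\eta^{1/\nu}X^{1-2/\nu}\log\Lambda .
\]
The choice $\eta^{-2}=\Lambda^{(\nu-2)/(2\nu+1)}$ yields $M\lesssim\Lambda^{(\nu-2)/(2\nu+1)}\log\Lambda$.

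The lower bound is trivial if $\mu=2$. If $2<\nu<\mu$, infinitely many good fractions have $h\gtrsim q^{\nu/2-1}$. For such a fraction put $K=\lfloor h^{4/5}\rfloor$. The pairs with $1\le l\le K$ have $|\delta|\le K^2h^{-2}\le K^{-1/2}$. By \eqref{E:Mlow}, $M(\Lambda)\ge K$ for
\[
\Lambda=(Kp)^2\lesssim h^{8/5+4/(\nu-2)}\asymp K^{(2\nu+1)/(\nu-2)} .
\]
Letting $\nu\to\mu$ in the two bounds proves (b).

(c) Let $\eta\le\eta_0=\min\{1,|\alpha|/2\}$. A fraction can contribute to $P(\Lambda,\eta)$ only if $e$ has the sign of $\alpha$, that is, if $\pm(p/q-\theta)>0$. In that case
\begin{equation}\label{E:lrange}
h\sqrt{|\alpha|-\eta}\le l\le h\sqrt{|\alpha|+\eta}.
\end{equation}
So it contributes at most $1+O(\eta h)$ pairs, and none unless $hq\le CX$. Let $H$ be the sum of $h$ over the good fractions on this side of $\theta$ with $hq\le CX$. Then $P(\Lambda,\eta)\lesssim\log\Lambda+\eta H$. The choice $\eta=\eta_0(1+H)^{-1/3}$ gives
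\[
M(\Lambda)\lesssim\log\Lambda+H^{2/3}.
\]
By \eqref{E:oX} we have $H=o(X)$, so $M=o(\Lambda^{1/3})$. If $\mu_\pm<\nu<\infty$, then \eqref{E:mean} with $\eta=1$ gives $H\lesssim X^{1-2/\nu}\log\Lambda$. Hence $M\lesssim\Lambda^{(\nu-2)/(3\nu)}\log\Lambda$.

If $2<\nu<\mu_\pm$, infinitely many good fractions on this side have $h\gtrsim q^{\nu/2-1}$. For such a fraction put
\[
l_0=|\alpha|^{1/2}h,\qquad K=\bigl\lfloor(9|\alpha|)^{-1/3}h^{2/3}\bigr\rfloor .
\]
For large $h$ we have $K\le l_0$. The $K$ integers $l\in[l_0,l_0+K)$ then give
\[
|\delta|=h^{-2}(l^2-l_0^2)\le3|\alpha|^{1/2}K/h\le K^{-1/2}.
\]
Thus $M(\Lambda)\ge K$ for $\Lambda=(2l_0p)^2\lesssim h^{2\nu/(\nu-2)}\asymp K^{3\nu/(\nu-2)}$. Let $\nu\to\mu_\pm$.
\end{proof}

By Theorem \ref{T:main}, applied to countably many powers $\omega$, the same exponents describe $N$ itself for a generic pair of potentials. They take the values $1/2$ and $1/3$ when $\mu_+=\mu_-=\infty$.

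\medskip\noindent
{\em Remark.} The optimality in Theorem \ref{T:main} refers to continuous potentials, and smoother ones can obey better bounds. For instance, let $V_\pm$ have bounded variation over a period, let $\theta$ be irrational and let $\alpha\neq0$. Then \eqref{E:overlap} gives $|\delta|\lesssim1/n\lesssim1/h$ for overlapping high gaps. By \eqref{E:lrange}, each good fraction contributes $O(1)$ such pairs, so $N=O(\log\Lambda)$. We do not determine the optimal order in smoother classes.

\medskip

For typical $\theta$ we follow Schmidt's second moment method \cite{S}. Let $\Gamma$ be a Haar-random unimodular lattice in $\R^2$, and let $D\subset\R^2\setminus\{0\}$ be a bounded Borel set. The number of primitive vectors of $\Gamma$ in $D$ has mean $|D|/\zeta(2)$, by Siegel's formula. Its variance is at most $C|D|$ with an absolute constant $C$, see \cite{AM} or \cite[Theorem 1]{KY}.

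\begin{theorem}\label{T:ae}
For almost every $\theta>0$ we have $M(\Lambda)\asymp(\log\Lambda)^{2/3}$ for every $\alpha\in\R$.
\end{theorem}

\begin{proof}
{\em Step 1: counting in a random lattice.} For $K=2^j$ and integers $|l|\le jK^{1/2}$, let
\[
D_{j,l}=\{(u,v):\ K\le v\le\exp(K^{3/2}),\ \ l\le K^{1/2}uv<l+1\}.
\]
This set has area $K-K^{-1/2}\log K$. We have $\#(\Gamma\cap D_{j,l})=\sum_{r\ge1}Z_r$, where $Z_r$ counts the primitive vectors in $r^{-1}D_{j,l}$. The sum over $r\le K$ has mean $K+O(1)$, and its standard deviation is $O(K^{1/2}\sum_{r\le K}1/r)=O(jK^{1/2})$. The sum over $r>K$ has mean $O(1)$. By the inequalities of Chebyshev and Markov,
\begin{equation}\label{E:count}
K/2\le\#(\Gamma\cap D_{j,l})\le2K
\end{equation}
fails with probability $O(j^2/K)$. These probabilities are summable over $j$ and $l$. Hence almost every $\Gamma$ satisfies \eqref{E:count} for all large $j$ and all $|l|\le jK^{1/2}$.

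\smallskip\noindent
{\em Step 2: passing to $\theta$.} For $\gamma>0$ and $\xi\in\R$, consider the lattice of points
\[
(u,v)=\bigl(\gamma(n-\theta m),\ m/\gamma+\xi(n-\theta m)\bigr),\qquad(n,m)\in\Z^2 .
\]
The parameters $(\gamma,\xi,\theta)$ are smooth coordinates on an open subset of $SL_2(\R)$. By Fubini's theorem, for almost every $\theta>0$ we can fix $\gamma,\xi$ so that the conclusion of Step 1 holds. Constants may now also depend on $\gamma$ and $\xi$. For any $\alpha$,
\[
m=\gamma v-\xi u,\qquad n=\theta m+u/\gamma,\qquad\delta(n,m)=2\theta uv-\alpha+O(u^2).
\]

Let $j$ be large and $l=\lfloor\alpha K^{1/2}/(2\theta)\rfloor$. Points of $\Gamma\cap D_{j,l}$ have $u=O(1/K)$. They therefore come from pairs $(n,m)\in\N^2$ with $n\le C\exp(K^{3/2})$ and $|\delta|\le CK^{-1/2}$. By \eqref{E:count} and \eqref{E:Mlow},
\[
M\bigl(C^2\exp(2K^{3/2})\bigr)\gtrsim K .
\]

Conversely, a pair in $\N^2$ with $|\delta|\le K^{-1/2}$ has $u=O(1/n)$ and $v=n/(\gamma\theta)+O(1)$. Let $C$ be large. If $CK\le n\le C^{-1}\exp(K^{3/2})$, then $(u,v)$ lies in some $D_{j,l'}$ with $l'=l+O(1)$. By (S), only $O(K)$ such pairs have $n<CK$. Taking $\eta=K^{-1/2}$ in \eqref{E:M}, we get
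\[
M\bigl(C^{-2}\exp(2K^{3/2})\bigr)\lesssim K .
\]
Since $M$ is nondecreasing and $K$ runs through all large powers of $2$, the theorem follows.
\end{proof}

\subsubsection{Example: the ratio $\sqrt2$}

For $\theta=\sqrt2$ the number $\delta+\alpha=n^2-2m^2$ is a nonzero integer. Each value of this form is attained along a geometrically growing sequence of pairs, as one sees by multiplying by the unit $3+2\sqrt2$. So infinitely many eigenvalues are possible exactly if $\alpha=n^2-2m^2$ for some $n,m\in\N$, and then $M\asymp\log\Lambda$. For $\alpha=1$ a generic continuous pair has infinitely many eigenvalues. For $\alpha=0$ or $\alpha=3$ no pair does.

\subsection{Fixed Profiles and Varying Period}\label{S:fixed}

Now fix real, locally square integrable, $\pi$-periodic functions $V_-$ and $W$, and put $V_+(x)=W(\theta x)$. Then $\alpha$ and $z_m^+$ do not depend on $\theta$. Let $\mathcal E$ be the set of $\theta>0$ for which $L$ has infinitely many eigenvalues. Although for almost every $\theta$ a generic pair has infinitely many eigenvalues, $\mathcal E$ turns out to be a null set for each fixed pair of profiles.

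We use two known results.
\begin{itemize}
\item The Rudin--Shapiro signs $r_j=\pm1$ satisfy $|\sum_{j\le J}r_je^{ijy}|\le C\sqrt J$ for all $J$ and $y$, see \cite{R}.
\item The mass transference principle of Beresnevich \& Velani \cite{BV} states the following. Let $I$ be a compact interval, $x_i\in I$, $0<t_i\to0$ and $0<\sigma<1$. Suppose that almost every $x\in I$ satisfies $|x-x_i|<t_i^\sigma$ infinitely often. Then the set of $x\in I$ with $|x-x_i|<t_i$ infinitely often has Hausdorff dimension at least $\sigma$.
\end{itemize}

\begin{theorem}\label{T:dim}
The set $\mathcal E$ has Hausdorff dimension at most $4/5$. For every $\alpha\in\R$ there are even continuous $V_-,W$ with $\langle W\rangle-\langle V_-\rangle=\alpha$ for which the dimension equals $4/5$.
\end{theorem}

\begin{proof}
Let $I\subset(0,\infty)$ be a compact interval. Then \eqref{E:rho} holds with one $\rho$ for all $\theta\in I$.

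\smallskip\noindent
{\em Upper bound.} By \eqref{E:overlap}, each $\theta\in\mathcal E\cap I$ lies in infinitely many of the intervals
\[
I_{nm}=\{\theta\in I:\ |n^2-\theta^2m^2-\alpha|\le\eps_n^-+\eps_m^+\}.
\]
These are empty unless $n\asymp m$, and $|I_{nm}|\lesssim(\eps_n^-+\eps_m^+)/m^2$. For $0<\sigma\le1$, H\"older's inequality gives
\[
\sum_{n,m}|I_{nm}|^\sigma\lesssim\sum_\pm\sum_jj^{1-2\sigma}(\eps_j^\pm)^\sigma
\le\sum_\pm\|\eps^\pm\|_{\ell^2}^\sigma\Bigl(\sum_jj^{-\frac{4\sigma-2}{2-\sigma}}\Bigr)^{1-\sigma/2}.
\]
This is finite for $\sigma>4/5$. So $\mathcal E\cap I$ has $\sigma$-dimensional Hausdorff measure zero for these $\sigma$.

\smallskip\noindent
{\em Lower bound.} Let $\kappa_j=j^{-1/2}(\log(j+1))^{-2}$. Summation by parts shows that the series $F_0(x)=2\sum_jr_j\kappa_j\cos(2jx)$ converges uniformly. Hence
\[
F(x)=\tfrac12\bigl(F_0(x)-F_0(x+\pi/2)\bigr)=2\sum_{j\text{ odd}}r_j\kappa_j\cos(2jx)
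\]
is continuous. Put
\[
V_-(x)=F(x)+F(2x),\qquad W(x)=F(x)-F(2x)+\alpha .
\]
For odd $n,m$ we have $z_n^-=z_{2n}^-=r_n\kappa_n$ and $z_m^+=-z_{2m}^+=r_m\kappa_m$. So for one of the pairs $(n,m)$ and $(2n,2m)$ the two coefficients have opposite signs. Call this pair $(n',m')$.

Consider the odd $n,m$ for which $n^2>|\alpha|$ and $\theta_{nm}:=(n'^2-\alpha)^{1/2}/m'$ lies in $I$. They satisfy $n\asymp m$ and $\theta_{nm}=n/m+O(m^{-2})$. Fix $\tau>5/2$. If $\theta\in I$ and $|\theta-\theta_{nm}|<m^{-\tau}$, then
\[
4|\delta(n',m')|+C_1/n'=O(m^{2-\tau}+m^{-1})=o(\min\{\kappa_n,\kappa_m\}).
\]
For large $m$, Corollary \ref{C:fourier} gives an eigenvalue in $G^-_{n'}$. Hence $\mathcal E$ contains every $\theta\in I$ with $|\theta-\theta_{nm}|<m^{-\tau}$ infinitely often.

Let $\theta$ be an irrational interior point of $I$. Its consecutive convergents $(p_j,q_j)$ and $(p_{j+1},q_{j+1})$ are linearly independent modulo $2$. So one of them, or their sum, is a pair $(n,m)$ of odd numbers. This pair satisfies $|n-\theta m|\le1/q_{j+1}\le2/m$. Thus $|\theta-\theta_{nm}|=O(m^{-2})$ infinitely often. The mass transference principle, with radii $m^{-\tau}$ and any $\sigma<2/\tau$, gives $\dim_H\mathcal E\ge2/\tau$. Let $\tau\downarrow5/2$.
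\end{proof}

\subsubsection{Example: Mathieu potentials}

The set $\mathcal E$ can be dense even for analytic profiles. Take $V_-=\sin^2x$ and $W=\cos^2x+\alpha$, which up to scaling and a constant are the profiles used in the computations of \cite{DPR}. For $q>0$, the characteristic values of Mathieu's equation $y''+(a-2q\cos2x)y=0$ satisfy
\[
a_0<b_1<a_1<b_2<a_2<\cdots ,
\]
where $a_j$ belongs to an even and $b_j$ to an odd solution. Replacing $q$ by $-q$ interchanges $a_j$ and $b_j$ for odd $j$, see \cite[\S28.2(v)]{DLMF}. Hence all finite gaps of $L_+$ are open and of type DN, for every $\theta$. The odd-numbered gaps of $L_-$ are open and of type ND.

Given $0<\theta_1<\theta_2$, choose large $m$ and odd $n$ with $n/m$ close to $(\theta_1+\theta_2)/2$. Then $G_m^+$ lies below $G_n^-$ for $\theta=\theta_1$ and above it for $\theta=\theta_2$. Since the edges are continuous in $\theta$, the two gaps overlap for all $\theta$ in a nonempty open subset of $(\theta_1,\theta_2)$. For these $\theta$, \cite[Theorem 3.4]{DPR} gives an eigenvalue in $G_n^-$. By Baire's theorem, $\mathcal E$ contains a dense $G_\delta$ subset of $(0,\infty)$. It has measure zero by Theorem \ref{T:dim}. For $\alpha\neq0$ it contains no rational number, by Theorems \ref{T:main}(a) and \ref{T:exponents}(a).

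\begin{thebibliography}{99}

\bibitem{AM} J.~S. Athreya and G.~A. Margulis. Logarithm laws for unipotent flows, I. {\em J. Mod. Dyn.}, 3:359--378, 2009.

\bibitem{BV} V.~Beresnevich and S.~Velani. A mass transference principle and the Duffin--Schaeffer conjecture for Hausdorff measures. {\em Ann. of Math. (2)}, 164:971--992, 2006.

\bibitem{BR} J.~C. Bronski and Z.~Rapti. Dislocation defects and Diophantine approximation. arXiv:0904.2582, 2009.

\bibitem{LKK} K.~de Leeuw, J.-P. Kahane, and Y.~Katznelson. Sur les coefficients de Fourier des fonctions continues. {\em C. R. Acad. Sci. Paris S\'er. A}, 285:1001--1003, 1977.

\bibitem{DPR} T.~Dohnal, M.~Plum, and W.~Reichel. Localized modes of the linear periodic Schr\"odinger operator with a nonlocal perturbation. arXiv:0811.4514, 2008.

\bibitem{E} M.~S.~P. Eastham. {\em The Spectral Theory of Periodic Differential Equations}. Scottish Academic Press, Edinburgh, 1973.

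\bibitem{FLW} C.~L. Fefferman, J.~P. Lee-Thorp, and M.~I. Weinstein. Topologically protected states in one-dimensional systems. {\em Mem. Amer. Math. Soc.}, 247(1173), 2017.

\bibitem{F} D.~Felbacq. Maslov indices of Cauchy lines in one-dimensional periodic and aperiodic media. arXiv:2611.09419, 2026.

\bibitem{JR} R.~Jackiw and C.~Rebbi. Solitons with fermion number $1/2$. {\em Phys. Rev. D}, 13:3398--3409, 1976.

\bibitem{KY} D.~Kelmer and S.~Yu. The second moment of the Siegel transform in the space of symplectic lattices. arXiv:1802.09645, 2018.

\bibitem{K00} E.~Korotyaev. Lattice dislocations in a 1-dimensional model. {\em Comm. Math. Phys.}, 213:471--489, 2000.

\bibitem{K05} E.~Korotyaev. Schr\"odinger operator with a junction of two 1-dimensional periodic potentials. {\em Asymptot. Anal.}, 45:73--97, 2005. arXiv:math/0507295.

\bibitem{LZ} J.~Lin and H.~Zhang. Mathematical theory for topological photonic materials in one dimension. {\em J. Phys. A}, 55:495203, 2022.

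\bibitem{DLMF} {\em NIST Digital Library of Mathematical Functions}, Chapter 28. \texttt{https://dlmf.nist.gov/28.2}.

\bibitem{R} W.~Rudin. Some theorems on Fourier coefficients. {\em Proc. Amer. Math. Soc.}, 10:855--859, 1959.

\bibitem{S} W.~M. Schmidt. A metrical theorem in geometry of numbers. {\em Trans. Amer. Math. Soc.}, 95:516--529, 1960.

\bibitem{TZ} G.~C. Thiang and H.~Zhang. Bulk-interface correspondences for one dimensional topological materials with inversion symmetry. arXiv:2209.03111, 2022.

\end{thebibliography}

\end{document}
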